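# Merging $p$-branes of arbitrary charge in the dynamical intersecting brane system

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamical intersecting brane system, collisions had been found only for equal charges and one overall transverse direction. We consider three or more transverse directions and any number of centres with arbitrary positive charges. We give a necessary and sufficient condition for signals to escape to infinity. If it holds, and the coupling of the time-dependent brane obeys $N\ge2$, we prove that the branes merge behind an event horizon. The singularity is hidden, and the exterior is complete to the future. This covers every $0$–$p$ system with $N>2$ and $p\le D-4$, in the near-core limit of the $p$-branes. It also gives exact black hole mergers in eleven-dimensional supergravity, whose initial and final horizon areas we compute. For the asymptotically FLRW black hole solutions, we show that closely spaced holes acquire a common trapped surface before any singularity appears.

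## I. Introduction

In many gravity theories, an extremal brane solution remains a solution when a linear function of time is added to one of its harmonic functions. This is known for single branes [2], for intersecting branes [3], and for general dilaton couplings in the presence of an exponential potential [1, 4–6]. In a contracting background the branes approach one another, so these solutions are a natural place to look for exact collisions.

The results have been mostly negative. D3-branes are cut off from each other by a singularity before they meet [2]. Uzawa [1], extending [7], studied intersecting branes with a cosmological constant. He found that the proper distance between two branes vanishes only if their charges are equal and there is one overall transverse direction. Maeda and Nozawa concluded that the time-dependent M2–M2–M5–M5 black holes scatter instead of coalescing [8]. The collision problem for more general couplings was left open in [5, 6]. For a single species of $p$-brane the singularity is naked [9, 10].

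The exception is the Kastor–Traschen solution [11] and its relatives, such as [12], which need a positive cosmological constant. Brill, Horowitz, Kastor and Traschen showed that these black holes coalesce below a critical total mass [13]. Other analytic descriptions of four-dimensional mergers concern extreme mass ratios [14, 15].

In this paper we show that neither equal charges nor a single transverse direction is needed. Following [13], we say that branes collide when their event horizons merge. This notion is invariant, and it remains meaningful when the branes lie down infinite throats.

The main observation is that the constant terms in the *static* harmonic functions decide the causal structure. If all of them are nonzero, as in [8], no signal reaches infinity. If enough of them vanish, there is an exterior region, and the singularity lies behind its horizon. The solutions themselves are those of [1, 3]. What is new is the criterion for an exterior to exist, the proof of merger and of cosmic censorship, and the description of the end states. To our knowledge, the supergravity examples are the first exact black hole mergers in four or more dimensions with arbitrary mass ratio and no cosmological constant. They are not asymptotically flat.

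Section II reviews the solutions. Section III derives the escape criterion, and Sec. IV treats the collision. Section V gives the applications to supergravities, and Sec. VI summarizes.

## II. Dynamical intersecting brane backgrounds

### A. The solutions

We consider the $D$-dimensional action

$$
S=\frac1{2\kappa^2}\int d^Dx\sqrt{-g}\Big[R-2\Lambda e^{\alpha\phi}-\frac12(\partial\phi)^2-\sum_I\frac{e^{c_I\phi}}{2(p_I+2)!}F_I^2\Big],\tag{1}
$$

where $F_I$ is a $(p_I+2)$-form, written in its electric version. The parameters $N_I>0$ and the intersection dimensions $\bar p_{IJ}$ satisfy

$$
c_I^2=N_I-\frac{2(p_I+1)(D-p_I-3)}{D-2},\qquad
\bar p_{IJ}+1=\frac{(p_I+1)(p_J+1)}{D-2}-\frac{c_Ic_J}2 .\tag{2}
$$

The branes wrap a torus with coordinates $\xi^i$. The overall transverse space is $\mathbb R^n$ with coordinates $z$. We take $n\ge3$ and put

$$
\nu=n-2,\qquad w_I=\frac4{N_I},\qquad b_I=\frac{w_I(p_I+1)}{D-2},\qquad a_I=b_I-w_I .
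$$

Let $d_I^i=a_I$ if brane $I$ extends along $\xi^i$, and $d_I^i=b_I$ otherwise. The fields are

$$
\begin{aligned}
ds^2&=-\prod_Ih_I^{a_I}\,dt^2+\sum_i\prod_Ih_I^{d_I^i}\,(d\xi^i)^2+\prod_Ih_I^{b_I}\,dz^2,\\
e^\phi&=\prod_Ih_I^{w_Ic_I/2},\qquad F_I=\sqrt{w_I}\;d(h_I^{-1})\wedge{\rm vol}_I ,
\end{aligned}\tag{3}
$$

where ${\rm vol}_I$ is the coordinate volume form of the world volume. The brane $I=0$ depends on time, and the others are static:

$$
h_0=-\lambda t+H_0,\qquad h_I=\beta_I+H_I\ \ (I\ge1),\qquad H_I=\sum_{k=1}^m\frac{M_{Ik}}{r_k^{\nu}} .\tag{4}
$$

Here $r_k=|z-z_k|$, and there are $m\ge2$ distinct centres. We assume $\lambda>0$, $\beta_I\ge0$ and $M_{Ik}>0$. The charges and positions are otherwise arbitrary.

These fields solve the equations of motion in each of the following cases:

- $N_0=4$ and $\Lambda=0$ [3];
- $p_0=0$, $\alpha=-c_0$ and $\Lambda=\lambda^2w_0(w_0-1)/4$ [1].

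The spacetime is the region $h_0>0$ with the centres removed. The singular hypersurface $h_0=0$ lies entirely in $t>0$.

Reduction on the torus gives the $(n+1)$-dimensional Einstein frame metric

$$
d\bar s^2=U^{-2\nu/(\nu+1)}\big(-dt^2+U^2dz^2\big),\qquad U=\prod_Ih_I^{w_I/2}.\tag{5}
$$

A future-directed causal curve of either metric obeys

$$
dt\ge U\,|dz| .\tag{6}
$$

Conversely, any curve obeying (6) at fixed $\xi^i$ is causal. The two metrics therefore have the same causal structure in $(t,z)$.

### B. The exponents of the system

Equations (2) are equivalent to [1]

$$
a_Ia_J+\sum_id_I^id_J^i+\nu b_Ib_J+\tfrac12w_Iw_Jc_Ic_J=2w_I\delta_{IJ}.
$$

We sum over $I$ and $J$ and write $a=\sum a_I$, $b=\sum b_I$ and $W=\sum w_I=b-a$. Dropping two sums of squares gives

$$
2W\ \ge\ a^2+\nu b^2=\frac{\nu W^2+(a+\nu b)^2}{\nu+1}.
$$

Hence

$$
W\le\frac{2(\nu+1)}\nu,\qquad\text{and equality implies } a=-2 .\tag{7}
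$$

We now define

$$
s=\frac{w_0}2=\frac2{N_0},\qquad q=\frac\nu2\sum_{I\ge1,\ \beta_I=0}w_I,\qquad \eta=\nu+1-\nu s-q .\tag{8}
$$

By (7), $\eta\ge0$. Moreover $\eta=0$ exactly when $W$ is maximal and all $\beta_I$ vanish. Note that $q>1$ forces $s<1$.

Let $r=|z|$, $\ell=\max_k|z_k|$, $M_I=\sum_kM_{Ik}$ and $M=M_0$. With products running over the static branes, we set

$$
Q=\prod_{\beta_I>0}\beta_I^{w_I/2}\prod_{\beta_I=0}M_I^{w_I/2},\qquad f(x)=\ell^{\eta}Q\,(\lambda x+M)^s .\tag{9}
$$

Since $r-\ell\le r_k\le r+\ell$, we have for $t\le0$

$$
U\ge Q\big(\lambda|t|+M\varrho^{-\nu}\big)^s\varrho^{-q},\qquad \varrho=r+\ell .\tag{10}
$$

If $\eta=0$ and $r>\ell$, the reverse inequality holds with $\varrho$ replaced by $r-\ell$. In all cases

$$
U\lesssim\big(|t|+r^{-\nu}\big)^sr^{-q}\qquad(r\ge2\ell,\ t\le0),\tag{11}
$$

where $\lesssim$ denotes an inequality up to a positive constant factor.

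## III. Escape of signals to infinity

We say that a future-directed causal curve *escapes* if $r$ is unbounded on it. In this section we prove that **an escaping curve exists if and only if**

$$
q>1,\qquad\text{or}\qquad \eta=0\ \text{ and }\ f(x)\le\nu x\ \text{ for some }x>0 .\tag{12}
$$

This holds for every value of $N_0$.

### A. Necessity

An escaping curve lies entirely in $t<0$. Indeed, once $t\ge t_1>0$, the condition $h_0>0$ confines it to the bounded set $H_0>\lambda t_1$.

Along a causal curve in $t<0$, put $y=|t|\varrho^\nu$. Then $dy=-\varrho^\nu dt+\nu y\,d\ln\varrho$. Equations (6) and (10) give

$$
dy\le-\Big[(\varrho/\ell)^\eta f(y)-\nu y\Big]\,|d\ln\varrho| .\tag{13}
$$

Suppose that $f(y)>\nu y$ on $[0,y_0]$, and that the curve starts with $y\le y_0$. Since $\varrho\ge\ell$, the bracket is at least some $\epsilon>0$ on this interval. So $y$ does not increase, and the total variation of $\ln\varrho$ is at most $y_0/\epsilon$. Thus

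$$
f(y)>\nu y\ \text{ on }[0,y_0]\quad\Longrightarrow\quad\text{no curve starting with }y\le y_0\text{ escapes}.\tag{14}
$$

If (12) fails, one of the following three cases occurs.

1. **$\eta=0$ and $f(x)>\nu x$ for all $x$.** Then (14) excludes escape.

2. **$s<1$ and $q\le1$.** Equations (6) and (10) give $|t|^{-s}dt\ge Q\lambda^s\varrho^{-q}|d\varrho|$. The left side is integrable up to $t=0$, while $\int^\infty\varrho^{-q}d\varrho$ diverges. Hence $\varrho$ is bounded.

3. **$s\ge1$ and $\eta>0$.** Now $f(y)\gtrsim1+y$, so the bracket in (13) exceeds 1 for all $\varrho$ beyond some $\varrho_1$. Take $\varrho_1$ larger than the initial value of $\varrho$. Whenever the curve crosses $\varrho_1$, it has $y\le y_1=|t_{\rm initial}|\varrho_1^\nu$. Since $y$ stays positive, (13) gives $\ln(\varrho/\varrho_1)\le y_1$.

### B. Sufficiency

Let $q>1$ and fix $t_1>0$. For $-2t_1\le t\le-t_1$ and $r\ge2\ell$, Eq. (11) gives $U\le Cr^{-q}$ for some constant $C$. The radial curve

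$$
t=-t_1-\frac{C\,r^{1-q}}{q-1}\tag{15}
$$

is therefore causal for all large $r$, and it escapes.

Next let $\eta=0$ and $f(x)\le\nu x$. On the radial curve

$$
t=-x\,(r-\ell)^{-\nu},\qquad r>\ell,\tag{16}
$$

the reverse of (10) gives $U\le f(x)(r-\ell)^{-\nu-1}\le dt/dr$. This curve is also causal and escapes. This completes the proof of (12).

For $\eta=0$ the criterion takes an explicit form:

$$
\begin{cases}
\text{no restriction on the charges}, & N_0>2,\\
\lambda Q<\nu, & N_0=2,\\
\lambda QM^{s-1}\le\nu\,(s-1)^{s-1}s^{-s}, & N_0<2 .
\end{cases}\tag{17}
$$

Without static branes, the last line is the known Kastor–Traschen mass bound [13]. If there are static branes and all $\beta_I>0$, then $q=0$ and $\eta>0$, so nothing escapes. This is why no exterior region appears in the background studied in [8].

## IV. Collision of branes

Assume that (12) holds, and define

$$
T(z)=\inf\{-t:\ \text{an escaping curve starts at }(t,z)\}.\tag{18}
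$$

The event horizon is the graph $t=-T(z)$, and the exterior is $t\le-T(z)$. The black hole region at time $t$ is $\mathcal B_t=\{z:T(z)>-t\}$, to which we add the centres. Let $x_*$ be the smallest positive root of $f(x)=\nu x$.

In Secs. IV A–D we prove the following.

**Merger theorem.** *Suppose that (12) holds and $N_0\ge2$. Then, for arbitrary positive charges and arbitrary positions:*

*(a) The singular hypersurface $h_0=0$ cannot be seen from the exterior.*

*(b) Every future-inextendible causal geodesic of (5) that stays in the exterior is future complete. For $\eta=0$, the same holds for the $D$-dimensional metric (3).*

*(c) At early times, $\mathcal B_t$ has exactly $m$ components, each star-shaped about one centre. As $t\to0^-$, it is a single star-shaped region. All the centres lie in one component once $t>-x_*(2\ell)^{-\nu}$.*

*(d) If $\eta=0$, the initial and final states are static non-extremal black holes. Their horizon areas $A_k$ and $A$ satisfy*

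$$
A^{\nu/(\nu+1)}>\sum_kA_k^{\nu/(\nu+1)} .\tag{19}
$$

Under these hypotheses $s\le1$ and $q\ge1$. The value $q=1$ occurs only for $s=1$ and $\eta=0$.

### A. The event horizon

Equation (14) gives

$$
T(z)\ge\frac{x_*}{(r+\ell)^\nu}.\tag{20}
$$

The exterior thus lies in $t<0$. Since $t$ increases along causal curves, this proves (a). Equation (20) also puts the whole ball $r\le\ell$ inside $\mathcal B_t$ for $t>-x_*(2\ell)^{-\nu}$, which is the last claim of (c).

The curves (15) and (16) show that $T\to0$ as $r\to\infty$.

To see that $T$ is finite away from the centres, join $z$ to a distant point $z'$ by a path that avoids them. Integrate $dt=U|dz|$ backwards along this path, starting from an exterior event at $z'$. Since $s\le1$, $U$ grows at most linearly in $|t|$. The solution therefore exists all the way to $z$, and it gives an escaping curve from $z$.

The same construction for nearby points shows that $T$ is locally Lipschitz. Wherever it is differentiable,

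$$
|\nabla T|\le U(-T,z).\tag{21}
$$

Finally, $U\gtrsim r_k^{-\nu W/2}$ for $t<0$, and $\nu W/2\ge\nu s+q>1$. Integrating (6) along an escaping curve gives $T\gtrsim r_k^{1-\nu W/2}$. So $T\to\infty$ at each centre, and every centre is surrounded by the black hole region at all times.

### B. Initial and final states

Let $\eta=0$. Equations (16) and (20) give

$$
\frac{x_*}{(r+\ell)^\nu}\le T(z)\le\frac{x_*}{(r-\ell)^\nu}\qquad(r>\ell).\tag{22}
$$

Let $f_k$ be the function (9) built from the charges $M_{Ik}$ of centre $k$ alone, and let $x_k$ be the positive root of $f_k(x)=\nu x$. All these roots exist and are unique, because $f_k\le f$ and the functions are concave and positive at $x=0$. We claim that

$$
r_k^\nu\,T(z)\to x_k\qquad(z\to z_k).\tag{23}
$$

Since $H_I\ge M_{Ik}r_k^{-\nu}$, the argument leading to (14) applies with $(\varrho,f)$ replaced by $(r_k,f_k)$. It gives $r_k^\nu T\ge x_k$.

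For the opposite bound, choose $\delta$ so small that $H_I\le(1+\epsilon)M_{Ik}r_k^{-\nu}$ for $r_k\le\delta$. Let $f_{k,\epsilon}$ be built from these enlarged charges. A radial curve in this ball is causal if

$$
\frac{dy}{d\ln r_k}=\nu y-f_{k,\epsilon}(y),\qquad y=|t|r_k^\nu .
$$

Choose a solution that reaches $r_k=\delta$ with $y$ so large that it is in the exterior there. Followed backwards to $r_k\to0$, it tends to the root of $f_{k,\epsilon}(y)=\nu y$. Letting $\epsilon\to0$ proves (23).

When $W$ is maximal, the substitution $(t,z)\to(\theta^{-\nu}t,\theta z)$ maps the metric (5) to a metric of the same form, with

$$
z_k\to z_k/\theta,\qquad\beta_I\to\theta^\nu\beta_I .\tag{24}
$$

Here $\beta_I=0$. As $\theta\to\infty$, the metric converges smoothly on compact sets to the one-centre metric with the total charges. If the origin is put at $z_k$ and $\theta\to0$, it converges to the one-centre metric with charges $M_{Ik}$.

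In the variables $x=-tr^\nu$ and $\ln r$, used in [13] for the Kastor–Traschen solution, the one-centre metric is

$$
\begin{aligned}
d\bar s^2&=f^{-2\nu/(\nu+1)}\Big[-(dx-\nu x\,d\ln r)^2+f^2\big((d\ln r)^2+d\Omega_{\nu+1}^2\big)\Big]\\
&=f^{-2\nu/(\nu+1)}\Big[-\Delta\,d\bar t^{\,2}+f^2\Big(\frac{dx^2}\Delta+d\Omega_{\nu+1}^2\Big)\Big],
\end{aligned}\tag{25}
$$

where $\Delta=\nu^2x^2-f^2$ and $d\bar t=d\ln r-\nu x\,dx/\Delta$. This is the static geometry that appears as a near-horizon limit in [5, 6, 8]. The scaling acts on it as a translation of $\bar t$, so the two limits above are the far future and the far past.

Concavity gives $f'(x_*)<\nu$, so $x=x_*$ is a non-degenerate Killing horizon. By (22) and (23), the event horizon converges to this Killing horizon in the future, and to the $m$ Killing horizons $x=x_k$ in the past. If $\Omega_{\nu+1}$ is the volume of the unit sphere, the areas are

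$$
A=\nu\,\Omega_{\nu+1}\,x_*,\qquad A_k=\nu\,\Omega_{\nu+1}\,x_k .\tag{26}
$$

Put $\gamma=\nu/(\nu+1)$. Because $\eta=0$, the function $f^\gamma$ is a weighted geometric mean of $\lambda x+M$ and the static charges. Hölder's inequality gives

$$
f\Big(\sum_kx_k\Big)^\gamma\ge\sum_kf_k(x_k)^\gamma=\sum_k(\nu x_k)^\gamma>\Big(\nu\sum_kx_k\Big)^\gamma .
$$

Hence $\sum x_k<x_*$. Since $f$ is increasing, $(\nu x_*)^\gamma=f(x_*)^\gamma>\sum(\nu x_k)^\gamma$. This proves (d). In particular $A>\sum A_k$.

### C. Completeness of the exterior

We return to general $\eta$. Consider a future-inextendible causal geodesic that stays in the exterior.

Along it, $T\le|t|\le|t_{\rm initial}|$, so it stays away from the centres. If $r$ were bounded, the geodesic would remain in a compact regular region. By (6) it would then have an endpoint. Hence $r$ is unbounded.

Let $\tau$ be an affine parameter, $\mu\ge0$ the mass, and $\pi$ the momentum conjugate to $z$. The energy $E=U^{-2\nu/(\nu+1)}dt/d\tau$ satisfies

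$$
E^2=\mu^2U^{-2\nu/(\nu+1)}+U^{-2}|\pi|^2 .\tag{27}
$$

It is the Hamiltonian for evolution in $t$, so $dE/dt=\partial_tE$. Therefore

$$
\frac{d\ln E}{dt}\le-\partial_t\ln U=\frac{s\lambda}{h_0}\le\frac s{|t|},\qquad\text{and so}\qquad E\lesssim|t|^{-s}.\tag{28}
$$

For $r\ge2\ell$, Eq. (20) gives $|t|\gtrsim r^{-\nu}$. Then (11) gives $U\lesssim|t|^sr^{-q}$. Using (6),

$$
d\tau\ge\frac{U^{-\frac{\nu-1}{\nu+1}}}E\,|dr|\ \gtrsim\ |t|^{\frac{2s}{\nu+1}}\,r^{\frac{q(\nu-1)}{\nu+1}}\,|dr|\ \gtrsim\ r^{\frac{q(\nu-1)-2s\nu}{\nu+1}}\,|dr| .\tag{29}
$$

Since $q\ge1$ and $s\le1$, the last exponent is at least $-1$. Thus $\tau$ is unbounded.

Now take the metric (3) with $\eta=0$. The momenta along the torus are conserved, and $h_0$ enters the terms of $E^2$ with powers $a_0$, $0$ and $-w_0$. All of these are at least $-2s$, so (28) still holds.

In the exterior, $x=|t|r^\nu\gtrsim1$ for $r\ge2\ell$. Using $a=-2$ from (7), we find $|g_{tt}|\,U\gtrsim x^{a_0+s}r^{\nu-1}$. Hence

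$$
d\tau=\frac{|g_{tt}|}E\,dt\ \gtrsim\ x^{b_0}\,r^{\nu(1-s)-1}\,|dr|\ \gtrsim\ \frac{|dr|}r .
$$

This proves (b).

### D. The change of topology

Through each point of the horizon there is a future-inextendible null geodesic that stays on the horizon. It is obtained in the usual way as a limit of escaping curves [16]. By Sec. IV C, $r$ is unbounded on this generator.

Along a generator, $T$ decreases at the rate $U$ per unit Euclidean length. By (21), the generator therefore points along $-\nabla T$ wherever $T$ is differentiable.

Hamilton's equations for $E=|\pi|/U$ give

$$
\frac d{dt}(z\cdot\pi)=E\,\big(1+r\,\partial_r\ln U\big).\tag{30}
$$

The same equation holds with $z$ and $r$ replaced by $z-z_k$ and $r_k$.

The right side of (30) is negative on the horizon for $r\ge R$ with $R$ large. It is also negative for $r_k\le\delta$ with $\delta$ small. In both regions the static branes contribute at most $-q+o(1)$ to the logarithmic derivative, and the time-dependent brane contributes $-(s\nu+o(1))H_0/h_0$. This suffices if $q>1$. If $q=1$, then $\eta=0$, and (22) and (23) give $H_0/h_0\gtrsim1$ on the horizon, which again suffices.

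Suppose that a generator has $(z-z_k)\cdot\pi\le0$ at a point with $r_k<\delta$. By (30) it moves inwards from then on, which is impossible. Hence $\partial T/\partial r_k<0$ almost everywhere in this ball. Since $T$ is locally Lipschitz, it is non-increasing along every outward ray there.

Take the $m$ balls disjoint. Outside them $T$ is bounded, say by $T_1$. For $t<-T_1$, the set $\mathcal B_t$ lies in the union of the balls, and its part in each ball is star-shaped.

Next let $T_2>0$ be the minimum of $T$ on $r\le R$. A generator starting where $T<T_2$ remains in $r>R$, because $T$ decreases along it. If it had $z\cdot\pi\le0$, it would again move inwards forever. So $T$ is non-increasing along outward rays in the region $T<T_2$. For $-T_2<t<0$, the set $\mathcal B_t$ is therefore star-shaped about the origin. This completes the proof of (c) and of the theorem.

### E. Collision in the asymptotically FLRW universe

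Let $W$ be maximal and let all $\beta_I>0$, as for the cosmological black holes of [5, 6, 8]. There is no event horizon in the sense of (18), but we can use trapped surfaces, as in [13].

In this subsection $f$ denotes the function (9) with the $\beta_I$ set to zero. We assume that $f(x)<\nu x$ for some $x$. This is automatic for $N_0>2$, but other values of $N_0$ are allowed.

In the metric (25), a sphere of constant $t$ and $r$ has area $\Omega_{\nu+1}f(x)$. Its outgoing and ingoing null expansions are positive multiples of

$$
\frac{\nu x}f-1\qquad\text{and}\qquad-\frac{\nu x}f-1 .
$$

Each slice $t<0$ thus contains a trapped sphere and, outside it, a sphere of positive outgoing expansion. These strict inequalities survive small $C^1$ changes of the metric.

Apply (24) with $\theta=\ell^{1/2}$. As $\ell\to0$ at fixed charges and fixed $\beta_I$, the metric converges to (25). So, for sufficiently small $\ell$, there is a slice $t<0$ with a trapped sphere that encloses all the branes. It is surrounded by a sphere of positive outgoing expansion, so the trapping is not that of the cosmological contraction.

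The limit $\theta\to0$ about $z_k$ shows that, at early times, each brane has its own such pair of spheres.

For $3\le n\le7$, a compact region of a slice whose inner boundary has negative outgoing expansion, and whose outer boundary has positive outgoing expansion, contains a marginally outer trapped surface separating the two [17, 18]. Closely spaced black holes therefore acquire a common apparent horizon at a time $t<0$. The splitting of space described in [1, 8] takes place only later, at $t>0$.

### F. One transverse direction

For $n=1$, equal charges are unnecessary even with the proper distance criterion of [1]. A harmonic function may contain a linear term, so we can take

$$
H_0=\mu_1|z+L|+\mu_2|z-L|+(\mu_2-\mu_1)z,\qquad\mu_1,\mu_2>0 .
$$

This equals $(\mu_1+\mu_2)L$ between the branes and is larger elsewhere. For positive static harmonic functions, the proper distance is proportional to $[(\mu_1+\mu_2)L-\lambda t]^{b_0/2}$. It vanishes with no earlier singularity.

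## V. Applications to supergravities

### A. The $0$–$p$ system

Consider the basic system of [1], a time-dependent 0-brane with a static $p$-brane. We take $p\le D-4$ and $\beta_1=0$. Here $\nu=D-p-3$ and $q=2\nu/N_1$. Equations (2) give $c_0c_1=-2\nu/(D-2)$, and hence

$$
2\nu-N_1=\frac{2\nu^2}{(D-2)\,c_0^2}\,(N_0-2).\tag{31}
$$

So $q>1$ exactly when $N_0>2$. Every such system merges, for all positive charges.

For $N_0=2$ we have $q=1$ and $\eta=0$, and the branes merge exactly when $\lambda Q<\nu$.

The five-dimensional Romans example of [1] has $N_0=4$, $N_1=2$ and $\Lambda=0$. It gives $q=2$ and $\eta=0$, and describes a merger of regular black holes.

### B. Eleven-dimensional supergravity

For the M-brane solutions of [3], all $N_I=4$ and $\Lambda=0$. With $\beta_I=0$, the results do not depend on which brane is time dependent:

| Branes | $n$ | $q$ | $\eta$ | Outcome |
|---|---|---|---|---|
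| M2–M2–M5–M5 | 3 | 3/2 | 0 | merger |
| M2–M2–M2 | 4 | 2 | 0 | merger |
| M2–M2 | 6 | 2 | 1 | merger |
| M2–M5 | 4 | 1 | 1 | no exterior |
| M5–M5 | 3 | 1/2 | 1 | no exterior |

The first two rows describe mergers of non-extremal black holes in four and five dimensions. Their exteriors are also future complete in eleven dimensions. The final areas are

$$
\begin{aligned}
n=3:&\quad A=2\pi\Big(\lambda Q^2+\sqrt{\lambda^2Q^4+4MQ^2}\Big),&&Q^2=M_1M_2M_3,\\
n=4:&\quad A=\frac{\pi^2}2\Big(\lambda Q^2+\sqrt{\lambda^2Q^4+16MQ^2}\Big),&&Q^2=M_1M_2 .
\end{aligned}\tag{32}
$$

The initial areas follow by using the charges of a single centre.

For $n=3$, the function $f^2$ is linear in $x$ and $\Delta$ is quadratic. The final state (25) then has the form of the static, asymptotically conical "subtracted geometry" of [19, 20].

### C. The merger time of two equal black holes

Take $n=4$, $s=1/2$ and $\eta=0$, with two identical centres at $z=(\pm\ell,0,0,0)$. For $t<0$,

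$$
U=QG\sqrt{\lambda|t|+MG},\qquad G=\tfrac12\big(r_1^{-2}+r_2^{-2}\big).
$$

Let $\psi\in[0,\pi]$ be the angle that the two centres subtend at $z$. Elementary geometry gives

$$
G\ge\frac1{r_1r_2}=\frac{|\nabla\psi|}{2\ell},\qquad\frac1{r_1r_2}\ge\frac{\sin^2(\psi/2)}{\ell^2},
$$

with equality in both inequalities on the midplane $z^1=0$.

Any causal curve in $t<0$ can therefore be replaced by a causal curve with the same $t$ and $\psi$, lying on a radial half-line of the midplane. Escape is preserved. Hence $T(z)\ge u(\psi)$, where $u$ is the restriction of $T$ to the midplane. It also follows that $u$ obeys the radial null equation

$$
\frac{du}{d\psi}=\frac Q{2\ell}\sqrt{\lambda u+M\ell^{-2}\sin^2(\psi/2)} .
$$

For $t\le-u(\pi)$, the midplane lies in the exterior and separates the two holes. For $t>-u(\pi)$, the segment $\psi=\pi$ joining the centres lies in $\mathcal B_t$. The merger time is thus exactly $t_{\rm m}=-u(\pi)$.

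Writing $u=y\psi^2/(4\ell^2)$ and using (22), we obtain

$$
t_{\rm m}=-\frac{\pi^2y(\pi)}{4\ell^2},\qquad
\psi\frac{dy}{d\psi}=Q\sqrt{\lambda y+M\,\frac{4\sin^2(\psi/2)}{\psi^2}}-2y,\qquad y(0)=x_* .\tag{33}
$$

The factor multiplying $M$ lies between $4/\pi^2$ and $1$. Define $X(M)=\big(\lambda Q^2+\sqrt{\lambda^2Q^4+16MQ^2}\big)/8$, so that $x_*=X(M)$. The right side of the differential equation is positive for $0<y<X(4M/\pi^2)$ and negative for $y>X(M)$. Therefore

$$
\frac{\pi^2}{4\ell^2}\,X\!\Big(\frac{4M}{\pi^2}\Big)\le-t_{\rm m}\le\frac{\pi^2}{4\ell^2}\,X(M).\tag{34}
$$

As $M\to0$, both bounds tend to $\pi^2\lambda Q^2/(16\ell^2)$.

## VI. Conclusion and discussion

We have determined which dynamical intersecting brane solutions of the form (3) and (4), with $n\ge3$, possess an exterior region. The answer is the criterion (12). For $N_0\ge2$, every such solution describes a merger, with no symmetry and no relation among the individual charges. The singularity that separates the branes in earlier studies is still present. It forms after the merger and behind the horizon, and the exterior is complete to the future.

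The results have the following limits. When $q>1$, light reaches infinity at a finite value of $t$, as in anti-de Sitter space, so the holes merge in a confining background. We have made no claim about the past boundary $t\to-\infty$. For $N_0<2$, the criterion (12), statement (a) and the bound (20) remain valid, but we have not proved that the event horizon is disconnected at early times. For the asymptotically FLRW solutions, our result concerns trapped surfaces and small separations.

It would be interesting to find the largest separation for which a common apparent horizon forms in the FLRW case, and to extend the analysis to rotating branes.
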